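\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools, amssymb}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\OOO{\mathcal O}
\def\VS{{V \setminus S}}
\def\EE{\mathop{\mathbf E}}
\def\uu{{\mathbf u}}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\begin{document}

\title{Semirandom Planted Clique via a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Guruswami and Wang
that a semirandom planted clique of size $k \ge C\sqrt{n \log n}$ can be
list-decoded in polynomial time. In this problem the edges leaving the clique
are random, and an adversary who has seen them chooses all the edges that
avoid the clique.

\smallskip

We use the greedy algorithm of B{\l}asiok, Buhai, Kothari, and Steurer, which
tests each column of the adjacency matrix against products of three columns.
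Its earlier analyses rest on a restricted isometry property, in the $2$-norm
or the $1$-norm, of a random matrix with dependent entries. We replace that
property with a potential function from coding theory and three applications
of Markov's inequality, one for each factor of the product.
\end{abstract}

\section{Introduction}

An algorithm that finds hidden structure in a random input may owe its success
to accidents of the distribution. Semirandom models test for this by handing
part of the input to an adversary. The planted clique problem is a standard
example. A $k$-clique hidden in an otherwise random graph on $n$ vertices can
be read off from an eigenvector once $k$ is of order $\sqrt n$ \cite{AKS98},
yet edges that never touch the clique can be used to spoil that eigenvector.

We study the following version \cite{CSV17} of the model of Feige and Kilian
\cite{FK01}. A fixed set $S$ of $k$ vertices, inside a vertex set $V$ of size
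$n \ge 2$, is made a clique. Each edge between $S$ and $\VS$ is included
independently with probability $1/2$. An adversary inspects these edges and
then chooses any graph on $\VS$. The algorithm receives $k$ and the resulting
graph. Since the adversary can build about $n/k$ look-alikes of $S$, the task
is to output a list of about $n/k$ sets, one of which is $S$. Steinhardt
\cite{Ste17} proved that no algorithm, efficient or not, can do so for
$k = o(\sqrt n)$.

On the positive side, semidefinite programming reached
$k \gtrsim n^{2/3} \log^{1/3} n$ \cite{CSV17}, then $k \gtrsim n^{2/3}$
\cite{MMT20}, and then $k \ge n^{1/2+\varepsilon}$ in time
$n^{\OOO(1/\varepsilon)}$ \cite{BKS23}. B{\l}asiok, Buhai, Kothari, and Steurer
\cite{BBKS24} reached $k \gtrsim \sqrt n \log^2 n$ with a greedy algorithm, and
Guruswami and Wang \cite{GW25} showed that this algorithm already succeeds for
$k \gtrsim \sqrt{n \log n}$. Louis and Vora \cite{LV26} have since adapted it
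to planted bipartite subgraphs.

We give a new proof of the theorem of Guruswami and Wang. Logarithms are to
base~$2$, and the constant is not optimized.

\begin{theorem}[main] \label{thm:main}
There is a randomized polynomial-time algorithm that, for every
$k \ge 30\sqrt{n \log n}$ and every adversary, outputs at most $(1+o(1))\,n/k$
cliques of size $k$, one of which is $S$ with probability at least $0.99$.
\end{theorem}

The algorithm is that of \cite{BBKS24}, up to details of the clean-up. It
produces each guess of $S$ as follows.
\begin{itemize}
\item Pick three vertices and multiply their columns of the $\pm1$ adjacency
    matrix entry by entry.
\item Collect the vertices whose columns have inner product at least $k/2$
    with this product.
\end{itemize}
The hard part of the analysis is to show that no column, however the adversary
chooses it, correlates with the products of too many triples from $S$. In
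\cite{BBKS24} this is deduced from the restricted isometry theorem of Rudelson
and Vershynin \cite{RV08}. The proof in \cite{GW25}, the simplest earlier one
that we know, follows Wootters \cite{Woo13} and bounds the $1$-norms of all
sparse sums of products. It combines a second-moment estimate, symmetrization,
the contraction principle, a comparison with Gaussians, and a bound on Gaussian
maxima.

Our proof needs none of these steps. We reveal the three factors of the product
one at a time, and track the average of $2^{(\text{number of bad triples})}$
over \emph{all} columns that the adversary could choose. Each round raises this
average to a fixed power in expectation, so Markov's inequality keeps it at
most $2$. Fewer than $2^n$ columns are being averaged, so none has more than
$n$ bad triples. The potential is due to Guruswami, H{\aa}stad, Sudan, and
Zuckerman \cite{GHSZ02}, and this use of Markov's inequality is due to Li and
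Wootters \cite{LW18}; both papers concern linear codes. Our contribution is to
adapt their method to products of three random sets, and so to planted cliques.

\paragraph{Outline.}
Section~\ref{sec:test} sets up the inner-product test.
Section~\ref{sec:reduce} reduces its success to a counting statement, and
Section~\ref{sec:potential} proves that statement. Section~\ref{sec:finish}
deduces Theorem~\ref{thm:main}. The standard argument for shortening the list
is proved in Appendix~\ref{app:prune}.

\section{Test by Inner Products} \label{sec:test}

This section defines the guesses and gives a condition under which they are
right. We assume throughout that $30\sqrt{n \log n} \le k \le n$, which forces
$n \ge k \ge 900 \log n \ge 900$. If $X$ is a sum of at most $n$ independent
uniform signs, Hoeffding's inequality \cite{Hoe63} gives
\begin{equation} \label{eq:tail}
    \Pr\bigl[\,|X| \ge k/4\,\bigr] \le 2e^{-k^2/(32n)} \le n^{-6}.
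\end{equation}

Let $A$ be the adjacency matrix, with $+1$ for edges and on the diagonal, and
$-1$ elsewhere. Write $A^v$ for its $v$th column, $1_U$ for the $0/1$ indicator
of a set $U$, and $\odot$ for the entry-wise product. For a vector
$y \in \mathbb R^V$, let
\[
    \Gamma(y) \coloneqq \{ v \in V : \langle A^v, y \rangle \ge k/2 \}.
\]
A triple $\uu = (u_1, u_2, u_3) \in V^3$ yields a rough guess $S_\uu$ and a
final guess $S'_\uu$ by running this test twice:
\[
    T^\uu \coloneqq A^{u_1} \odot A^{u_2} \odot A^{u_3}, \qquad
    S_\uu \coloneqq \Gamma(T^\uu), \qquad
    S'_\uu \coloneqq \Gamma(1_{S_\uu}).
\]

The ideal test vector is $1_S$. Indeed, $\langle A^v, 1_S \rangle$ equals $k$
for $v \in S$, and is a sum of $k$ independent uniform signs for $v \notin S$.
By \eqref{eq:tail} and a union bound, with probability at least $1 - 1/n$,
\begin{equation} \label{eq:balanced}
    \langle A^v, 1_S \rangle < k/4 \qquad \text{for all } v \notin S.
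\end{equation}
This leaves room for error in the test vector. We say that a set $U$
\emph{misclassifies} the vertices of the symmetric difference $U \triangle S$.

\begin{lemma} \label{lem:test}
Assume \eqref{eq:balanced}. If $\Gamma(y)$ misclassifies $v$, then
$|\langle A^v, y - 1_S \rangle| \ge k/4$. In particular, $\Gamma(1_U) = S$
whenever $|U \triangle S| < k/4$.
\end{lemma}

\begin{proof}
If $|\langle A^v, y - 1_S \rangle| < k/4$, then $\langle A^v, y \rangle$ is
above $3k/4$ for $v \in S$ and below $k/2$ for $v \notin S$. For the second
claim, use $|\langle A^v, 1_U - 1_S \rangle| \le |U \triangle S|$. \qed
\end{proof}

\section{The Reduction to Counting Triples} \label{sec:reduce}

This section isolates the one property of the random edges that limits the
adversary. Let $H \coloneqq \{+1, -1\}^\VS$, and let $r^v \in H$ be the
restriction of $A^v$ to $\VS$. The vectors $r^u$ with $u \in S$ are independent
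and uniform in $H$; the others are adversarial. Let
\[
    B \coloneqq \Bigl\{ x \in H :
        \Bigl| \sum_{w \in \VS} x_w \Bigr| \ge k/4 \Bigr\},
\]
so that $|B|/|H| \le n^{-6}$ by \eqref{eq:tail}.

Fix in advance three disjoint subsets $P_1, P_2, P_3$ of $S$, each of size
$s \coloneqq \lfloor k/3 \rfloor \ge k/4$. They are used only in the analysis.
The property we want is this.
\begin{quote}
$(\clubsuit)$ For every $x \in H$, at most $n$ triples
$\uu \in P_1 \times P_2 \times P_3$ satisfy
$x \odot r^{u_1} \odot r^{u_2} \odot r^{u_3} \in B$.
\end{quote}
It covers every $x$, so it does not matter that the adversary moves last.
Double counting, as in \cite{BBKS24,GW25}, shows that it suffices.

\begin{proposition} \label{prop:reduce}
If \eqref{eq:balanced} and $(\clubsuit)$ hold, then $S'_\uu = S$ for at least
half of the triples $\uu \in P_1 \times P_2 \times P_3$.
\end{proposition}

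\begin{proof}
For such a triple, $T^\uu - 1_S$ vanishes on $S$. Hence, for any $v \in V$, the
inner product $\langle A^v, T^\uu - 1_S \rangle$ is the sum of the entries of
$r^v \odot r^{u_1} \odot r^{u_2} \odot r^{u_3}$. By Lemma~\ref{lem:test},
$S_\uu$ can misclassify $v$ only if this vector lies in $B$. By $(\clubsuit)$
with $x = r^v$, each vertex is misclassified by at most $n$ triples, so
\[
    \sum_{\uu \in P_1 \times P_2 \times P_3} |S_\uu \triangle S| \le n^2.
\]
The number of terms of size at least $k/4$ is therefore at most
$4n^2/k \le k^3/128 \le s^3/2$. Every other triple has $S'_\uu = S$, again by
Lemma~\ref{lem:test}. \qed
\end{proof}

\section{List Decodability and the Potential Function} \label{sec:potential}

This section proves $(\clubsuit)$, after saying where the method comes from.

\subsection{The View from Coding Theory}

Regard the products $r^{u_1} \odot r^{u_2} \odot r^{u_3}$ as codewords. The set
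$B$ is a union of two Hamming balls, so $(\clubsuit)$ is a bound on the list
size of this code at every received word $x$.

In \cite{GHSZ02} a linear code is grown one basis vector at a time, and its
potential is the average over $x$ of an exponential of the list size at $x$. A
new basis vector replaces the code by two translates of itself, which at most
squares the potential in expectation. In \cite{LW18} this is turned into a
high-probability bound by applying Markov's inequality to the excess of the
potential over $1$. Our code is not linear, but it is also built from
translates. Starting from one point, we replace it three times by $s$
independent random translates of itself.

\subsection{Three Rounds of Markov's Inequality}

Define the \emph{potential} of a function $f \colon H \to [0, \infty)$ by
\[
    \Phi(f) \coloneqq \frac1{|H|} \sum_{x \in H} 2^{f(x)} \ge 1.
\]

\begin{lemma} \label{lem:round}
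Fix $f \colon H \to [0,\infty)$ with $\Phi(f) \le 1 + \varepsilon$, where
$0 < \varepsilon \le 1/n$. Let $z_1, \dotsc, z_s$ be independent and uniform in
$H$, and let $g(x) \coloneqq \sum_{j=1}^s f(x \odot z_j)$. Then
$\Phi(g) \le 1 + n^2 \varepsilon$ with probability at least $1 - 1/n$.
\end{lemma}

\begin{proof}
For each fixed $x$, the points $x \odot z_j$ are independent and uniform, so
$\EE[2^{g(x)}] = \Phi(f)^s$. Averaging over $x$, and using $s \le n/3$ and
$e^t \le 1 + 2t$ on $[0,1]$, we get
\[
    \EE[\Phi(g)] = \Phi(f)^s \le e^{s\varepsilon} \le 1 + n\varepsilon.
\]
Now apply Markov's inequality to the nonnegative variable $\Phi(g) - 1$. \qed
\end{proof}

\begin{proposition} \label{prop:club}
Statement $(\clubsuit)$ holds with probability at least $1 - 3/n$.
\end{proposition}

\begin{proof}
Define
\[
    f_0 \coloneqq 1_B, \qquad
    f_i(x) \coloneqq \sum_{u \in P_i} f_{i-1}(x \odot r^u)
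    \quad (i = 1, 2, 3).
\]
Then $f_3(x)$ is the number of triples counted in $(\clubsuit)$, and
$\Phi(f_0) = 1 + |B|/|H| \le 1 + n^{-6}$. Reveal the vectors $r^u$ for
$u \in P_i$ in round $i$. They are independent of the earlier rounds, which
determine $f_{i-1}$, so Lemma~\ref{lem:round} applies conditionally in each
round. Except with probability $3/n$, it gives in turn
\[
    \Phi(f_1) \le 1 + n^{-4}, \qquad
    \Phi(f_2) \le 1 + n^{-2}, \qquad
    \Phi(f_3) \le 2.
\]
Every $x \in H$ then satisfies
$2^{f_3(x)} \le |H|\,\Phi(f_3) \le 2^{n-k+1}$, so $f_3(x) \le n$. \qed
\end{proof}

\begin{remark}
The analyses in \cite{BBKS24,GW25} bound the number of bad triples by
$\OOO(n^2/k^2)$. We do not need this, but the same proof gives it for
$P_1 \times P_2 \times P_3$. Start from $f_0 \coloneqq \lambda 1_B$ with
$\lambda \coloneqq k^2/(64n) \ge 14 \log n$. By \eqref{eq:tail} we still have
$\Phi(f_0) \le 1 + 2^\lambda \cdot 2e^{-2\lambda} \le 1 + n^{-6}$, and the
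bound in $(\clubsuit)$ becomes $n/\lambda = 64n^2/k^2$.
\end{remark}

\section{Completing the Proof} \label{sec:finish}

We can now prove Theorem~\ref{thm:main}. Here is the full algorithm, each step
of which takes polynomial time.
\begin{enumerate}
\item Compute $S'_\uu$ for every $\uu \in V^3$. List the distinct $k$-cliques
    among these sets.
\item Delete, all at once, every clique that shares more than $3 \log n$
    vertices with another clique on the list.
\item If more than $\lceil n/k \rceil$ cliques remain, keep a uniformly random
    $\lceil n/k \rceil$ of them. Output the list.
\end{enumerate}
Its correctness is checked step by step.
\begin{itemize}
\item Except with probability $4/n$, both \eqref{eq:balanced} and
    $(\clubsuit)$ hold (Proposition~\ref{prop:club}). Step~1 then lists $S$
    (Proposition~\ref{prop:reduce}).
\item Except with a further probability $1/n$, no other $k$-clique of the graph
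    shares more than $3 \log n$ vertices with $S$ (Lemma~\ref{lem:overlap}).
    Step~2 then keeps $S$.
\item Let $\delta \coloneqq 3n \log n / k^2 \le 1/300$. The number $m$ of
    cliques left by Step~2 always satisfies $(1 - \delta) m \le n/k$
    (Lemma~\ref{lem:pack}). So Step~3 discards $S$ with probability at most
    $\delta$.
\end{itemize}
The total failure probability is at most $5/n + 1/300 < 0.01$, since
$n \ge 900$. The output has size
\[
    \min\{ m, \lceil n/k \rceil \}
    \le \bigl( 1 + \min\{ 2\delta, k/n \} \bigr) \frac nk
    = (1 + o(1)) \frac nk,
\]
because $k/n \le n^{-1/4}$ if $k \le n^{3/4}$, and
$\delta \le 3 \log n / \sqrt n$ otherwise.\footnote{Step~3 is there because
$\delta$ does not tend to zero when $k$ is a constant multiple of
$\sqrt{n \log n}$. It trades a small constant excess in the list size for a
small constant probability of failure.} Theorem~\ref{thm:main} follows. \qed

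\begin{remark}
Step~1 may sample triples, as in \cite{BBKS24,GW25}, instead of trying them
all. Proposition~\ref{prop:reduce} supplies at least $k^3/128$ successful
triples. So $\lceil 1000 (n/k)^3 \rceil$ uniform samples miss all of them with
probability less than $0.001$, and the total failure probability stays below
$0.01$.
\end{remark}

\appendix

\section{The Pruning Argument} \label{app:prune}

This appendix proves the two facts used to shorten the list. Both go back to
Steinhardt \cite{Ste17}; see also \cite{BKS23,BBKS24}.

\begin{lemma} \label{lem:overlap}
Outside an event of probability at most $1/n$, if \eqref{eq:balanced} holds
then every $k$-clique $K \ne S$ has $|K \cap S| \le 3 \log n$.
\end{lemma}

\begin{proof}
Let $\ell \coloneqq \lceil 3 \log n \rceil$. The probability that some $\ell$
vertices of $S$ are completely joined to some $\ell$ vertices of $\VS$ is at
most $n^{2\ell} 2^{-\ell^2} \le 1/n$. Suppose this does not happen. A
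$k$-clique $K \ne S$ contains a vertex outside $S$, which has fewer than $5k/8$
neighbors in $S$ by \eqref{eq:balanced}. Hence
$|K \setminus S| > 3k/8 \ge \ell$. As $K \cap S$ is completely joined to
$K \setminus S$, we must have $|K \cap S| \le \ell - 1$. \qed
\end{proof}

\begin{lemma} \label{lem:pack}
If $K_1, \dotsc, K_m$ are $k$-subsets of $V$, any two of which share at most
$3 \log n$ vertices, then $(1 - \delta) m \le n/k$, where
$\delta = 3n \log n / k^2$.
\end{lemma}

\begin{proof}
We may assume $m \ge 1$. Let $d_v$ be the number of sets that contain $v$, so
that $\sum_v d_v = mk$. By the Cauchy--Schwarz inequality,
\[
    \frac{(mk)^2}{n} \le \sum_{v \in V} d_v^2
    = \sum_{i, j} |K_i \cap K_j| \le mk + 3m^2 \log n.
\]
Dividing by $mk^2/n$ gives $m \le n/k + \delta m$. \qed
\end{proof}

\end{document}
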